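\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\title[A non-evasive graph property]{A Non-Evasive Graph Property Separating the Empty Graph from the Complete Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rivest and Vuillemin conjectured that a Boolean function with a transitive symmetry group is evasive whenever it takes different values on the two constant inputs. Illies refuted this by a function of twelve variables, which left open the motivating case of graph properties. We show that the conjecture fails in this case as well. For infinitely many $n$ we construct a property of undirected graphs on $n$ vertices which holds for the complete graph, fails for the empty graph, and can always be decided without examining all pairs of vertices. It is obtained from connectivity by discarding an explicit family of graphs.
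\end{abstract}

\maketitle

\section{Introduction}

How much of a graph must be inspected in order to decide whether it has a given property? In the decision tree model an algorithm asks, one pair of vertices at a time, whether the pair is an edge. A \emph{graph property} is a family of graphs on $\{1,\dots,n\}$ closed under isomorphism. It is \emph{evasive}, or \emph{elusive}, if every algorithm deciding it asks about all $\binom n2$ pairs on some input. Accounts of the subject can be found in \cite[Chapter VIII]{Bol}, \cite{LY} and \cite[\S3]{BMZ}.

Karp's conjecture asserts that all nontrivial monotone properties are evasive. Kahn, Saks and Sturtevant \cite{KSS} proved it when $n$ is a prime power. Some hypothesis is needed: Best, van Emde Boas and Lenstra \cite{BEL} showed that scorpion graphs can be recognised with $O(n)$ queries, and Adamaszek \cite{Ada} found a nontrivial non-evasive property for $n=5$.

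Rivest and Vuillemin \cite{RV} proposed that only one consequence of monotonicity matters, namely that the empty and the complete graph receive different answers. Their \emph{generalised Aanderaa--Rosenberg conjecture} says that a Boolean function $f$ invariant under a transitive group is evasive if $f(0,\dots,0)\ne f(1,\dots,1)$. They proved this when the number of variables is a prime power, which $\binom n2$ never is for $n>3$. Illies \cite{Ill} gave a counterexample with $12$ variables. His function is not a graph property, and to our knowledge the conjecture has remained open for graph properties. We settle it in the negative.

\begin{theorem}\label{main}
For infinitely many $n$ there is a non-evasive property of undirected graphs on $n$ vertices which contains the complete graph and does not contain the empty graph.
\end{theorem}

Our property is not monotone, so Karp's conjecture is unaffected. However, a proof of that conjecture must use more than symmetry and the values at the two extreme graphs.

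Several known ideas enter the proof. The partition of connected graphs into cubes by a search tree is classical, see \cite{GS}. Playing off orbits of coprime sizes against each other is the mechanism behind Illies's example. We cancel the bad inputs of a decision tree along alternating paths, as in discrete Morse theory \cite{For} and in the protocols for weak symmetry breaking of Casta\~neda and Rajsbaum \cite{CR} and Kozlov \cite{Koz}. The difficulty specific to graphs is that such a path must be followed when the search starts at one vertex, and must go unnoticed when it starts elsewhere.

In \S\ref{s:defs} we fix terminology and discuss connectivity. The property is constructed in \S\ref{s:constr}. In \S\ref{s:explore} we describe the first part of the algorithm, and in \S\ref{s:end} we complete it and prove Theorem \ref{main}.

\section{Definitions and a first example}\label{s:defs}

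At any moment of a computation, a pair is \emph{open} if it has not been queried. The edges found so far form the \emph{known graph}. A graph is \emph{consistent} if it agrees with all the answers, and a family is consistent if one of its members is. We shall often use the fact that if $G$ is consistent, then the run so far is the run on the input $G$.

An open pair is \emph{idle} for a family if toggling it in a consistent graph never changes membership in the family. A property is non-evasive if some algorithm reaches an idle pair on every input, since it then suffices to query all the other pairs.

Our algorithm is a search from the \emph{root} $1$, which is the only vertex discovered at the start. To \emph{process} a discovered vertex is to query all open pairs at it, except those joining it to its siblings. Its previously undiscovered neighbours are thereby discovered. They are its \emph{children}, and \emph{siblings} of each other. A discovered vertex is \emph{waiting} until it is processed. To \emph{restart} is to declare some undiscovered vertex discovered and to process it. All unspecified choices are arbitrary.

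\begin{example}\label{conn}
An open pair of siblings is idle for connectivity. Suppose that the search produces no siblings. If it reaches a dead end with at most $n-2$ vertices discovered, then the graph is disconnected and some pair is open. Otherwise, at the moment when $n-1$ vertices are discovered, exactly one pair is open. It decides between a disconnected graph and the path $P$ on $n$ vertices. Thus the only obstacle is the path, rooted at an end.
\end{example}

Discarding $P$ creates new obstacles, since the other roots now notice that it is missing. Most of the graphs used to repair this have the following form.

\begin{definition}
An edge is \emph{light} if one of its ends has degree at most $2$, and is a \emph{chord} otherwise. The light edges form the \emph{skeleton}. The \emph{length} of a pair is the distance between its ends in the skeleton. A graph is \emph{tame} if its skeleton is connected and spanning, no light edge lies in a triangle, and each end of a chord lies on at least two light edges.
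\end{definition}

\begin{lemma}\label{tame}
Let $G$ be a consistent tame graph. Call a vertex \emph{settled} if all light edges of $G$ at it are known.
\begin{enumerate}
\item[(a)] A pair of siblings is not a light edge. Neither is an open pair whose ends both have known degree at least $2$.
\item[(b)] A known edge between settled vertices is light if and only if one of its ends has known degree at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge between siblings lies in a triangle. If an open pair as in (a) is an edge, both its ends have degree at least $3$. Finally, a settled end of a known chord has known degree at least $3$.
\end{proof}

\section{Construction of the property}\label{s:constr}

In this section we define four isomorphism-closed families $\cT,\cN,\cS,\cQ$. They depend on an integer $t$, as does the odd number $n$. Let $\cE$ be their union, and let
\[
\cP=\{G:\ G\text{ is connected and }G\notin\cE\}.
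\]
Every member of $\cE$ will have a vertex of degree $2$, so $\cP$ contains the complete graph and not the empty one. Hence Theorem \ref{main} follows from the next statement, which is proved in \S\ref{s:end}.

\begin{theorem}\label{precise}
For all sufficiently large $t$, the property $\cP$ is non-evasive.
\end{theorem}

We first sketch the idea. The sum of $(-1)^{|E(G)|}$ over a non-evasive property is zero, while over connected graphs it equals $(n-1)!$. The family $\cN$ consists of three necklaces, with periods $a$, $a$ and $2a+1$. Their labelled copies contribute exactly
\[
\bigl(-a-a+(2a+1)\bigr)(n-1)!=(n-1)!.
\]
The other families carry the obstacle of Example \ref{conn} to these necklaces. The family $\cT$ trades roots in a necklace for roots at the end of a long path, and $\cS$ and $\cQ$ join the resulting obstacles in pairs.

\subsection*{Cells and blocks}
A \emph{string} is a path with some chords added. Strings are concatenated by joining the last vertex of one to the first vertex of the next.

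A \emph{cell} of size $s$ is the string on the positions $0,\dots,4s+12$ in which both end vertices, the \emph{apexes}, are joined to the \emph{pins} $c_i=4i+2$, $1\le i\le s$. A cell is triangle-free and is not symmetric under reversal. The \emph{gate} is the cell of size $6$ with the two extra chords $c_1c_2$ and $c_3c_4$.

A \emph{station} consists of one \emph{counter cell} and $40$ \emph{control cells}. Its \emph{counter pairs} are the pairs $c_ic_j$ with $|i-j|\ge3$ in the counter cell. Its \emph{control pairs} are the $40$ pairs $c_1c_3$ in the control cells; they have length $8$.

We define five strings $H,A,A',B,E$, called \emph{blocks}. Each starts with three stations, numbered $0,1,2$, which in $H$ are preceded by the gate. Consecutive cells are separated by one vertex. The $615$ cells in these stations have the distinct sizes $t,\dots,t+614$. In $B$ the last cell is followed by one vertex, and then by a path of length $6$ whose ends are joined by a chord.

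Let $b=O(t)$ bound the number of vertices described so far in each block, and put $a=2b+11$. Append chordless tails so that
\[
|A|=|A'|=a,\qquad |B|=2a+1,\qquad |H|=|E|=a+1 .
\]
Only $B$ has an odd number of chords. In each block, the ends of all chords are at even distance along the path from the first vertex. The two \emph{bodies} are
\[
Y_0=H\,A^{25}A'^{\,25}B^{24}E,\qquad Y_1=H\,A^{24}A'^{\,24}B^{25}E .
\]
The first vertex of $H$ is the \emph{port}. The number $k=|Y_0|$ is even, and $|Y_1|=k+1$. Put
\[
q=k+100b,\qquad L=70a,\qquad J=4L .
\]
Let $n$ be the least odd multiple of $a(2a+1)$ exceeding $10^{J+1}q$. Thus $\log n=O(t)$. Finally, put $m=n-k$, which is odd, and $h=n+1-q$, which is even.

\subsection*{The families $\cT$ and $\cN$}
The control pairs of station $0$ in $E$ are called \emph{spare}.

\begin{definition}
A set $U$ of vertices is a \emph{bulb} if it has a single neighbour $p$ outside $U$, and $U\cup\{p\}$ induces a copy of $Y_0$ or $Y_1$ with port $p$, possibly with some spare pairs added as edges. The family $\cT$ consists of the connected graphs which have exactly one bulb $U$, and no spare edge in it. The complement of $U$ is the \emph{arm}.

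The family $\cN$ consists of the copies of the three \emph{necklaces} on $n$ vertices, obtained by concatenating copies of $A$, of $A'$, or of $B$ cyclically.
\end{definition}

A rooted member of $\cT$ is \emph{thin} if its arm is an induced path starting at the arm vertex nearest to the root. For $\eps\in\{0,1\}$ and $0\le i\le m-\eps$, let $S_\eps(i)$ be $Y_\eps$ with two pendant paths at the port: a \emph{first leg} with $i$ vertices and a \emph{second leg} with $m-\eps-i$ vertices. The thin graphs are $S_\eps(0)$ rooted in the bulb, and $S_\eps(i)$ rooted at the end of the first leg (at the port if $i=0$).

The graphs $S_0(i)$ and the $B$-necklace have an even number of edges. The graphs $S_1(i)$ and the other two necklaces have an odd number.

\subsection*{The family $\cS$}
Put $\sigma(0)=0$, $\sigma(i)=1$ for $0<i<m/2$, and $\sigma(i)=2$ for $i>m/2$. The end of a chordless pendant path with $i\ge0$ vertices at the port is said to \emph{call} station $\sigma(i)$ of $H$. A vertex of a block $X$, other than the port, calls station $1$ of the next block, or station $2$ of the previous block if $X=E$.

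A \emph{track} will be a sequence $G_0,\dots,G_{\ell-1}$ of tame graphs, with $\ell$ even, in which consecutive graphs differ in one edge. All of them contain a distinguished \emph{active} station. A vertex calling the active station is \emph{at home}.

To \emph{strip} a graph down to a segment of its skeleton, we delete the chords outside that segment one by one, always taking a chord with an end as near to the segment as possible. We treat the two sides in turn; in a necklace we go once around in the forward direction. There are three kinds of tracks.

\smallskip
(1) The \emph{window} of a block $X$ in a body or a necklace is the sequence of blocks at most $12$ places away from $X$, with $X$ marked. The non-constant windows of $Y_0$ and $Y_1$ are the same, and each occurs once in each body. In addition, $Y_0$ has one constant window of $A$'s and one of $A'$'s, and $Y_1$ has one of $B$'s. So each window is shared by exactly two of the graphs $S_0(0)$, $S_1(0)$ and the necklaces, and their edge numbers have opposite parity.

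Strip both graphs down to the window. If the skeleton is a path and the window does not contain $E$, join the two leaves. The two results are isomorphic, so the first sequence followed by the reverse of the second is a track. Its active station is the one called from $X$. These are the \emph{block tracks}.

\smallskip
(2) For $0\le i\le m-2$, strip $S_0(i)$ and $S_1(i)$ down to $H$, and join the last vertex of the body to the end of the second leg. Again the results are isomorphic, and we obtain a track. Its active station is station $\sigma(i)$ of $H$.

\smallskip
(3) Three more tracks start at $S_0(m)$, $S_1(m-1)$ and $S_0(m-1)$, with station $2$ of $H$ active. Strip each graph down to $H$. In the third graph, let $x$ be the only vertex of the second leg and let $y,y'$ be the last two vertices of the body, $y'$ being the leaf. Continue by adding $xy'$, deleting $yy'$ and adding $xy$.

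In each of the three tracks, omit the last deletion of a chord if this is needed to make the number of steps odd. The tracks end at strings $W_1,W_2,W_3$, whose positions we number $1,\dots,n$ from the end of the first leg. The port has position $m+1$ in $W_1$ and position $m$ in $W_2$ and $W_3$. The string $W_3$ has the chord $\{m,n-1\}$.

\smallskip
The tracks in (2) and (3) are the \emph{port tracks}. We erase loops from each track, so that its graphs, with the active station marked, are pairwise non-isomorphic. This keeps $\ell$ even, and $\ell\le 2n$.

\begin{lemma}\label{tracks}
\begin{enumerate}
\item[(a)] Every thin graph and every rooted necklace is an end of a track, with the root at home. So are $W_1,W_2,W_3$ rooted at position $1$.
\item[(b)] A graph $G_j$ of a track, together with the active station and a vertex at home, determines the track and the index $j$.
\end{enumerate}
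\end{lemma}

\begin{proof}
Part (a) holds by construction. In a block track the window stays intact and identifies the track. In a port track the first leg has a fixed number $i$ of vertices. A nonempty second leg has $m-i$ or $m-1-i$ vertices, or $2$ in the last track. Its end therefore calls a different station, unless the two legs have equal length. So a vertex at home determines $i$. The two tracks with $i=m-1$ differ in the degree of the port.
\end{proof}

For each track choose sets $\gamma_0,\dots,\gamma_\ell$ of counter pairs of the active station, such that $\gamma_0=\gamma_\ell=\emptyset$, the others are distinct and nonempty, and consecutive sets differ in one pair. This needs only a pool of $\lceil\log_2 2n\rceil$ pairs, since a cube has cycles of every even length from $4$ up to its order. The tracks in (2) share one pool, and each of the other $80$ tracks gets a pool of its own. There is room for disjoint pools when $t$ is large, because $\log n=O(t)$.

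\begin{definition}
The family $\cS$ consists of the copies of the graphs $G_j+\gamma+\kappa$. Here $G_j$ belongs to a track, $\gamma\in\{\gamma_j,\gamma_{j+1}\}$ is nonempty, and $\kappa$ is any set of control pairs of the active station.
\end{definition}

\subsection*{The family $\cQ$}
It remains to join $P$ to $W_1$, and $W_2$ to $W_3$. We use two sequences of strings on the positions $1,\dots,n$, all of whose chords join \emph{marks}. For the first sequence the marks are the even positions. For the second they are the even positions up to $m-3$, the odd positions from $m$ to $n-4$, and $n-1$.

In each case the two given strings differ in an odd number $d\le b+1$ of chords. Choose distinct positions
\[
r_1=h+4,\ r_2,\dots,r_{8+2d},\ s_1,\dots,s_{(15+7d)/2}\in\{h+4,h+8,\dots,h+80b\}.
\]
We pass from one string to the other by alternating \emph{hub moves} and \emph{side moves}, beginning and ending with a hub move.

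The $16+8d$ hub moves toggle chords at $h$. First join $h$ to $r_1,\dots,r_8$. Next, for each of the $d$ pairs $xy$, join $h$ to $x$, to $y$ and to the next $r_i$, delete $hx$ and $hy$, and join $h$ to the next $r_i$. Finally delete $hr_1,hr_2,\dots$ in this order.

The side move which follows the insertion of $hy$ toggles $xy$. The other $15+7d$ side moves join $h+2$ to $s_1,s_2,\dots$ and then delete these chords in the same order. Within each sequence, we have:
\begin{enumerate}
\item[(Q1)] a hub move is determined by the chords not meeting $h$;
\item[(Q2)] a side move is determined by the chords at $h$.
\end{enumerate}
The strings of the second sequence are recognised by their copy of $H$, whose chords join odd positions.

\begin{definition}
The \emph{short free pairs} are the pairs $\{x,x+4\}$ with $x$ even and $q-4\le x\le h-2$. The \emph{long free pairs} are the pairs $\{x,y\}$ with $x$ even, $y$ a mark, and $y-x\in\{10^jq-1,10^jq\}$ for some $1\le j\le J$. The family $\cQ$ consists of the copies of the strings in the two sequences, with any set of free pairs added as edges.
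\end{definition}

Call a member of $\cQ$ \emph{basic} if it comes from $P$ or from $P+\{h,h+4\}$. The basic strings are permuted by the reversal $x\mapsto n+1-x$. Every other member has a chord inside $[h,n]$.

\begin{remark}\label{cells}
All graphs in $\cN\cup\cS\cup\cQ$ are tame. The only cells lying along their skeletons are those put there by the construction, and in $\cQ$ these belong to $H$. Since the sizes are distinct and cells are asymmetric, one cell determines the type, place and direction of its block. Outside the gate, two pins of a cell are adjacent only in the active station of a member of $\cS$.
\end{remark}

\section{Exploring the input}\label{s:explore}

The first part of the algorithm has seven steps. It may select a station, and it builds a set $Z$ of at most $21$ waiting vertices, initially empty.

\smallskip
\emph{Step 1.} Process the root, then its child if it has only one, and so on, until a vertex $v$ with at least two children has been processed. Let $g$ be the number of vertices processed so far. If no such $v$ appears, stop as in Example \ref{conn}. The input is then disconnected or a copy of $P\in\cQ$, so an open pair is idle for $\cP$.

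\smallskip
\emph{Step 2.} If $v$ has $7$ or $8$ children, query pairs of them until an edge is found or only one such pair is open. An edge found here is called a \emph{gate edge}.

If $g>n/2$ and no gate edge has been found, process the children of $v$. If exactly one of them has known degree $2$ and its other neighbour is waiting, put that neighbour in $Z$. Whether or not this happens, go to Step 6.

\smallskip
\emph{Step 3.} At most $L$ vertices are processed in this step; any further processing is omitted.
\begin{enumerate}
\item[(a)] If there is a gate edge, process one of its ends and $b$ generations of its descendants. If the root is at home in some consistent member of $\cS$ from a port track, select the active station of that member.
\item[(b)] Process, breadth first, all vertices within distance $5a$ of $v$. If no station has been selected and the root is at home in some consistent member of $\cS$, select the active station of that member.
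\end{enumerate}
As soon as a station is selected, query its control pairs in order, stopping at the first edge. If there is no edge, the algorithm is in \emph{counter mode}. If the first edge is the last control pair, query all counter pairs of the station. If $\cS$ is still consistent after that, the algorithm is in \emph{edit mode} and goes to Step 4 at once. In all other cases it finishes Step 3 and goes to Step 5.

\smallskip
\emph{Step 4.} We shall see in Lemma \ref{edit} that the answers now single out one step of one track. This step toggles an edge $xy$. If it is a chord, let $y$ be the end met first in the stripping; otherwise let $y$ be the end on the side of the body. Continue the search breadth first, only on the side of the retained segment where $y$ lies, until $y$ is discovered, and put $Z=\{y\}$. Break off if $\cS$ becomes inconsistent. Go to Step 6.

\smallskip
\emph{Step 5.} If $g<n/2$ and $\cQ$ is consistent, restart repeatedly until seven restarts have produced children, or no vertex is undiscovered. Each time a restart at $x$ produces children, do the following. If $x$ has degree $2$, process one child $x'$, and if $x'$ has known degree $2$, put its other neighbour in $Z$. In every case, also put three unprocessed neighbours of $x$ in $Z$, or all of them if there are fewer.

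\smallskip
\emph{Step 6.} Process all remaining vertices outside $Z$, omitting the pairs that meet $Z$. Restart only when no vertex outside $Z$ is waiting.

\smallskip
\emph{Step 7.} Query all open non-sibling pairs which lie inside $Z$, or have an end outside $Z$ of known degree at most $1$. Then query all open non-sibling pairs which still have an end of known degree at most $1$. In edit mode one pair, specified in Lemma \ref{edit}, may be exempt.

\smallskip
By Lemma \ref{tame}, every vertex processed before Step 6 is settled in all consistent tame graphs. After Step 7 every vertex is settled, except possibly the ends of an exempt pair. So if there is no exempt pair, \emph{all consistent tame graphs have the same skeleton, and its edges are known}.

We say that a cell is \emph{entered from outside} if one of its apexes is processed while no vertex between the apexes is discovered. All its pins then become siblings.

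\begin{lemma}\label{select}
The cells of a selected station are entered from outside, and they lie along the skeleton of every consistent tame graph. Let $G\in\cS$ be consistent at the end of Step 3. The root is at home in $G$ if and only if the active station of $G$ has been selected.
\end{lemma}

\begin{proof}
Consider first the run on a member $G'$ of $\cS$ with the root at home. For a port track, $v$ is the port and has $7$ or $8$ children. Two pairs of them are edges, so a gate edge is found. Step 3(a) then processes the second apex of the gate and all stations of $H$. It discovers nothing beyond $H$ and processes no vertex of the second leg.

For a block track, $v$ lies in the marked block $X$, and Step 3(b) processes $X$ and its neighbouring blocks. The tail of each block is longer than $a/2$. So no block outside the window is reached, and fewer than $L$ vertices are processed.

Now let $G'$ be the member responsible for a selection. By the above, the selected cells are entered from outside, their vertices are processed and their edges are known. Lemma \ref{tame}(b) gives the first assertion.

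Suppose that the selection was made in (a), and that the gate of $G$ is intact. The skeleton identifies its second apex. The vertex $v$ has six common neighbours with that apex, so it is the port of $G$. Hence the root calls the selected station in $G$. The gate is indeed intact if the selected station is active in $G$, and also if the root is at home in $G$, because a gate edge was found.

Suppose that the selection was made in (b). Then the cells in the stations of $X$, and the skeleton from them to the root, are the same in $G$ and $G'$. By Remark \ref{cells}, the root again calls the selected station in $G$ whenever that station is active or the root is at home.

Finally, a vertex calls at most one station, and some station is selected if the root is at home in $G$.
\end{proof}

An end of a track differs from a member of $\cS$ in one counter pair. So if the input is an end of a track with the root at home, the algorithm is in counter mode, and this member of $\cS$ is still consistent after Step 7.

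\begin{lemma}\label{edit}
In edit mode Step 4 is well defined. If $\cS$ is consistent after Step 7, then some pair is idle for $\cS$, and some consistent member of $\cS$ has all its light edges known.
\end{lemma}

\begin{proof}
By Remark \ref{cells} and Lemma \ref{select}, in every consistent member of $\cS$ the selected station is active and the root is at home. The counter edges and the number $g$ determine the track and the set $\gamma_j$. So these members are copies of $G_{j-1}+\gamma_j+\kappa$ or $G_j+\gamma_j+\kappa$, where $\kappa$ is the last control pair. Call the smaller of these graphs $G^-$.

In both graphs no chord passes over $y$, so $y$ is the only vertex at its distance on its side. It is therefore recognised when it is discovered. By the first two paragraphs of the preceding proof, $x$ is unprocessed at that moment. Hence $xy$ is open after Step 6.

Suppose that $xy$ is a chord deleted in stripping. Then $x$ has known degree at least $2$. A light edge at $y$ which is not yet known has its other end of known degree at most $1$, so it is found in the first half of Step 7. Thus $xy$ stays open. The common skeleton and the station determine the same pair $xy$ in all consistent members.

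Otherwise $y$ is a leaf of $G^-$, so all light edges of a consistent copy of $G^-$ are known after Step 6. Deleting the open pair $xy$ from a consistent copy of the larger graph gives a consistent copy of $G^-$. By Lemma \ref{tame}(b) all these copies of $G^-$ have the same skeleton. It determines $x$, which is the leaf other than $y$ and the root, or, in the last step towards $W_3$, the neighbour of that leaf. We make $xy$ exempt in Step 7.

In both cases toggling $xy$ interchanges the two graphs.
\end{proof}

\begin{lemma}\label{outside}
After Step 7, in every consistent member of $\cS$ some control cell of the active station has been entered from outside. Every bulb of a consistent graph has an open spare pair.
\end{lemma}

\begin{proof}
If such a cell is not entered from outside, then the first vertex discovered between its apexes is the root, or a restart that produces children. Step 5 makes at most $7$ such restarts. Step 6 makes at most one in each component of $G-Z$.

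For $G\in\cS$ the skeleton is a path, a cycle, a tree with three leaves, or a cycle with a pendant path. So $G-Z$ has at most $23$ components. A bulb has a spanning path, so it meets at most $22$ components. In both cases at most $31$ of the $40$ cells are affected.

So far sibling pairs have been queried only in Step 2 and in the selected station. The degree of the common parent shows that neither involves the pins of a spare cell entered from outside.
\end{proof}

\begin{lemma}\label{arm}
If a consistent member of $\cT$ is not thin, then after Step 7 some pair of siblings in its arm is open.
\end{lemma}

\begin{proof}
Suppose that no two arm vertices become siblings. Then the answers up to the end of Step 3 are also those of a thin graph. On a thin graph a gate edge is found if $g>n/2$, and the algorithm is in counter mode. Moreover, Step 3(b) reveals a cell outside $H$, which excludes $\cQ$. So $Z=\emptyset$ and there are no restarts. Each arm vertex has at most one child in the arm, so the arm is an induced path starting at its first discovered vertex. Thus the graph is thin, a contradiction.

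Hence some arm vertex has two children in the arm. If it is the port, Step 2 does not query their pairs: when $v$ is the port it has seven children in the bulb. For any other parent, Step 2 leaves one pair open. If the parent is an apex of the selected station, then all but at most seven of its pins lie in the arm, and pairs of consecutive pins are not queried.
\end{proof}

\begin{lemma}\label{long}
If $g<n/2$ and $\cQ$ is consistent after Step 7, then some pair of length greater than $q$ is idle for $\cQ$.
\end{lemma}

\begin{proof}
Fix a consistent member. Its degrees are $O(t)$, so Step 5 does not run out of undiscovered vertices. We claim that $Z$ contains a mark.

A restart at a vertex of degree at least $3$ puts a mark in $Z$, since only two of its neighbours are unmarked. In any other restart with children, $x$ or $x'$ is unmarked. If that vertex has two marked neighbours, one of them is put in $Z$. At most six unmarked vertices lack two marked neighbours. So one of the seven restarts puts a mark $y$ in $Z$.

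The mark $y$ lies in $J$ long free pairs going to the right if $y\le 3n/4$, and in $J$ going to the left otherwise. Their other ends, which we call partners, lie below $h$. In the first case they exceed $y$, and in the second they exceed $n/2$. If $g>1$, the root is an end of the string. We may assume that it has position $1$, or else that the member is not basic and $g\le q$. In all cases Step 1 processes at most one partner.

At most $L+14$ vertices are processed in Steps 3 and 5, apart from childless restarts. If a childless restart is a mark, it is two positions away from $v$ or from one of those vertices. So at most $3L+45$ partners are processed before Step 6. At most $8$ partners take part in Step 2, and at most $63$ lie in $Z$ or next to $Z$ on the path. Since $J=4L$, some partner $x$ is none of these. Then $xy$ is open after Step 6, and $x$ has known degree at least $2$. The first half of Step 7 finds both light edges at $y$, so $xy$ stays open.

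It remains to see that all consistent members have the same long free pairs. If one of them comes from the second sequence, then a cell of $H$ other than the gate avoids $Z$ and is known. This fixes the sequence and the direction for all of them. Otherwise all come from the first sequence, whose set of long free pairs is invariant under reversal.
\end{proof}

\section{Finding an idle pair}\label{s:end}

We first show that the four families do not interfere with each other.

\begin{lemma}\label{sep}
The following statements hold at any time after Step 7.
\begin{enumerate}
\item[(a)] Suppose that a consistent graph has a bulb $U$. Then $\cN$ and $\cQ$ are inconsistent. If $G\in\cS$ is consistent and its skeleton is known, then $G$ has a cell of $E$, every chord of $G$ meets $U$, and the active station lies in $U$.
\item[(b)] Suppose that $G\in\cS$ is consistent, and that its skeleton, its active counter cell and at least one counter edge are known. Then every consistent member of $\cE$ belongs to $\cS$ and has the same active station.
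\end{enumerate}
\end{lemma}

\begin{proof}
(a) The block $E$ of the bulb has $83$ cells without spare pairs. One of them avoids $Z$ and the exempt pair. Its edges lie in no triangle, so they are known. By Lemma \ref{tame}(b) it lies along the skeleton of every consistent tame graph. This excludes $\cN$ and $\cQ$.

Since $G$ has a cell of $E$, its skeleton is that of some $S_\eps(i)$. Let $p$ be the neighbour of $U$. The set $U$ is a union of components of this skeleton minus $p$. It contains the cell, and it has $k-1$ or $k$ vertices. So it contains the last $k-1$ vertices of the body, which gives the claim.

(b) For members of $\cN\cup\cS\cup\cQ$ this follows from Lemma \ref{tame}(b) and Remark \ref{cells}. In a consistent member of $\cT$, the bulb would by (a) contain a triangle through a vertex of degree at least $t$. But the only triangles of a body are in the gate.
\end{proof}

A \emph{candidate} is a set which is a bulb of some consistent graph.

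\begin{lemma}\label{cand}
Suppose that all non-sibling pairs have been queried and that the known graph is connected.
\begin{enumerate}
\item[(a)] Distinct candidates are disjoint. The numbering of a candidate along its body is determined by the answers.
\item[(b)] If two candidates have open spare pairs, then further queries lead to a pair idle for $\cT$.
\item[(c)] If there is only one candidate, every open pair disjoint from it is idle for $\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The path of a body is known, and it is recognised by its vertices of known degree at most $2$. So in the known graph a candidate $U$ is connected and has a single outside neighbour $p$. Also $p$ has at least three known neighbours in $U$, namely the next vertex of the path and the pins $c_5,c_6$ of the gate.

Let $U'$ be another candidate meeting $U$, with neighbour $p'$. If neither contains the other, then $p\in U'$ and $p'\in U$. So $U\cup U'$ has no outside neighbour, which is impossible. If $U\subsetneq U'$, then $U'=U\cup\{p\}$, and $p'$ has only one known neighbour in $U'$. This is again impossible.

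(b) Query everything except the two spare pairs. The set of bulbs is then determined. If it does not have exactly one element, both pairs are idle. Otherwise one of the pairs is disjoint from the unique bulb, and that pair is idle.

(c) Membership in $\cT$ depends only on the pairs meeting the candidate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
Run Steps 1--7. Whenever the skeleton of a consistent tame graph is known, the known graph is connected, and a pair idle for $\cE$ is idle for $\cP$. We distinguish three cases.

\smallskip
\emph{Case 1: the algorithm is in edit mode and $\cS$ is consistent.} By Lemma \ref{sep}(b), the other three families are inconsistent. Lemma \ref{edit} provides an idle pair.

\smallskip
\emph{Case 2: $n/2<g\le h$ and $\cQ$ is consistent.} Number the common skeleton from the root. Every consistent member of $\cQ$ may be given this numbering, because a member rooted at position $n$ with $g>n/2$ is basic. There is a known chord at position $g$. In a member of $\cS$ whose skeleton is a path, all chords are within $k+1$ positions of one end. So $\cS$ is inconsistent. So is $\cN$, and so is $\cT$ by Lemma \ref{sep}(a).

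If $g<h$, the children of $g$ are $g+1$ and ends of free pairs at $g$, and they are pairwise non-adjacent. If $g=h$ and there are at most eight children, they are $h+1$ and some of the $r_i$, and again they are pairwise non-adjacent. So there is no gate edge. The only child of known degree $2$ is $g+1$, so $Z=\{g+2\}$. Step 7 leaves open every pair joining $g+2$ to a later mark which is not a child of $g$.

If $g+2<h$, the short free pair $\{g+2,g+6\}$ is idle.

If $g+2=h$, query everything except the pairs joining $h$ to marks beyond $h+2$. By (Q1), the consistent members of $\cQ$, if any remain, are the two sides of a single hub move. The pair toggled by that move is idle. If none remain, every open pair is idle.

If $g=h$, all free pairs are known to be non-edges. The chords at $h$ are known, and so is the sequence. By (Q2), the consistent members are the two sides of a single side move. This move toggles either a pair $\{h+2,s_i\}$, or a pair of children of $h$ at a time when $h$ has more than eight children. That pair is open, and hence idle.

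\smallskip
\emph{Case 3: all remaining inputs.} Let $C$ be the set of counter pairs of the selected station if the algorithm is in counter mode, and let $C=\emptyset$ otherwise. Make the following queries.
\begin{enumerate}
\item[(i)] Query all open non-sibling pairs. If $\cQ$ is consistent, omit those of length greater than $q$.
\item[(ii)] As long as some open pair outside $C$, of length other than $8$, is an edge of a consistent member of $\cS$, query it.
\end{enumerate}

Suppose that some $G\in\cS$ is now consistent, and that its counter pairs are not those of $C$. Then its counter edges are known, and Lemma \ref{sep}(b) applies. If its active station was selected, an edge was found before the last control pair, since we are not in Case 1. So the last control pair is open. If the station was not selected, some control pair is open by Lemma \ref{outside}. This control pair is idle, and we are done.

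Suppose next that $\cS$ is consistent, and that all its consistent members have the counter pairs $C$. They have no control edges, they agree outside $C$, and their root is at home. By Lemma \ref{tracks}(b) they are among the two graphs $G_j+\gamma_j$ and $G_j+\gamma_{j+1}$, for one track and one $j$. Both graphs belong to $\cE$, and they differ in one pair $e\in C$.
\begin{enumerate}
\item[(iii)] In this situation, query all pairs of $C$ other than $e$.
\end{enumerate}

Assume that the two graphs are still consistent. We claim that no other member of $\cE$ is, so that $e$ is idle. If $\gamma_j$ and $\gamma_{j+1}$ are both nonempty, this follows from Lemma \ref{sep}(b). Otherwise $G_j$ is an end of the track, and all its edges are known.

A consistent necklace has the skeleton and the cells of $G_j$, so it equals $G_j$. If a member of $\cQ$ is consistent, then $G_j$ has no cell outside $H$, so it is one of the $W_i$. Then $g>h$, so this member has no free edge and no chord at $h$, and it equals $G_j$. If a member of $\cT$ is consistent, then $G_j$ is thin, and the two have the same bulb by Lemmas \ref{sep}(a) and \ref{cand}(a). The arm of a thin graph contains no siblings, so all its pairs have been queried. Again the member equals $G_j$. This proves the claim.

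We are left with the situation in which $\cS$ is inconsistent. No end of a track with the root at home can be consistent, because on such an input the neighbouring member of $\cS$ survives all the queries above. By Lemma \ref{tracks}(a), this excludes the necklaces, the thin graphs, and the $W_i$ rooted at position $1$. The latter are the only members of $\cQ$ with $g>h$.

If $\cQ$ is consistent, we therefore have $g<n/2$. The pair of Lemma \ref{long} has not been queried in (i)--(iii), and $\cT$ is inconsistent by Lemma \ref{sep}(a). So that pair is idle.

If $\cQ$ is inconsistent, query all remaining non-sibling pairs. Some pair of siblings is still open. Indeed, this was so after Step 7. If (ii) or (iii) made any query, then $\cS$ was consistent at that time, and by Lemma \ref{outside} the pair $c_2c_4$ of some control cell is a pair of siblings. It has length $8$ and has never been queried. If the known graph is disconnected, or if $\cT$ is inconsistent, an open pair of siblings is idle for $\cP$.

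Finally, suppose that the known graph is connected and $\cT$ is consistent. If there are two candidates, they are disjoint, so by Lemma \ref{sep}(a) the family $\cS$ was already inconsistent after (i). Then the spare pairs of Lemma \ref{outside} are still open, and Lemma \ref{cand}(b) applies. If there is a single candidate $U$, then by Lemma \ref{sep}(a) all pairs queried in (ii) and (iii) meet $U$. So the pair of Lemma \ref{arm} is still open, and it is idle by Lemma \ref{cand}(c).
\end{proof}

\begin{remark}
The proof guarantees a saving of only one query, and the values of $n$ are very large. It also needs $n$ to have the divisors $a$ and $2a+1$. We do not know whether Theorem \ref{main} holds for all sufficiently large $n$, in particular for primes.
\end{remark}

\end{document}
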